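\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\TT}{\mathsf{tt}}
\newcommand{\FF}{\mathsf{ff}}

\title{The $\mu$-Calculus Collapses over Bottlenecked Graphs\\
  because Chains of Solutions Are Short}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In general, alternating least and greatest fixpoints increases the
  expressive power of the $\mu$-calculus. Gutierrez, Klaedtke, and Lange
  showed that it does not over bottlenecked directed acyclic graphs of
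  bounded width. Their proof passes through parity, B\"uchi, and weak
  automata and rests on rankings of memoryless runs. We give a short proof
  of their theorem, with its size bounds, that relies only on the
  Knaster--Tarski theorem. Over a graph of width $w$, the equations of a
  guarded formula of size $n$ have no chain of more than $nw+1$ solutions.
  A fixpoint iteration that moves to a solution after each step is therefore
  finished after $nw+1$ rounds, and these moves can be expressed without
  alternation. The argument applies directly to infinite nested words and to
  finite graphs with bounded feedback vertex sets.
\end{abstract}

\section{Introduction}

The $\mu$-calculus~\cite{Koz} adds least and greatest fixpoints to modal
logic. Much of its power comes from letting fixpoints of the two kinds depend
on each other: Bradfield~\cite{Bra} proved that no fixed amount of such
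alternation suffices over all graphs. Over special graphs the situation can
be different. Alternation can be removed entirely over finite acyclic
graphs~\cite{Mat} and over infinite words~\cite{Kai}.

Gutierrez, Klaedtke, and Lange~\cite{GKL} found a common generalization of
these two results. They showed that every sentence has an alternation-free
equivalent over bottlenecked directed acyclic graphs (BDAGs) of width at
most $w$, and they bounded its size. Their proof turns the sentence into an
alternating parity automaton and extends the rankings of Kupferman and
Vardi~\cite{KV} to its memoryless runs. It then builds a B\"uchi automaton
for each odd color, combines these automata, makes the result weak by a
second ranking construction, and translates back into a formula. For words,
Lehtinen and Boker~\cite{LB} and Daviaud, Jurdzi\'nski, and
Lehtinen~\cite{DJL} later gave quasi-polynomial translations from parity to
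weak automata. The latter translation is also more streamlined than its
predecessors. It still uses positional determinacy, a hierarchical
decomposition of runs, and a separate step from B\"uchi to weak automata.

This paper proves the theorem of~\cite{GKL} without automata, games, or
rankings. We read a guarded formula of size $n$ as a system of equations and
disregard which fixpoints are least and which are greatest. If two solutions
of the system differ, then they differ along an infinite path, and hence in a
bottleneck. A bottleneck holds only $nw$ truth values, so a chain of
solutions can increase at most $nw$ times. Now compute a least fixpoint by
iteration, but after each step move up to the least solution above the
current value. This never overshoots, and it ends within $nw+1$ rounds. Each
move is defined by least fixpoints alone, so writing out the rounds gives an
alternation-free formula. The two halves of this argument are
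Lemma~\ref{lem:chain} and Theorem~\ref{thm:iterate}.

Several ingredients have predecessors. The idea that each round uses up one
unit of width underlies the rankings of Klarlund~\cite{Kla} and of Kupferman
and Vardi~\cite{KV}, who apply it to a single run of an automaton.
Interleaving a nested iteration with a closure step is familiar from symbolic
cycle detection~\cite{FFKVY} and from the attractors in Zielonka's
algorithm~\cite{Zie}. For $w=0$, our bound on chains amounts to the known
uniqueness of guarded fixpoints in the absence of infinite paths,
cf.~\cite{Mat}. What we add is the bound on chains of arbitrary solutions and
its use to treat all levels of alternation, and both kinds of fixpoints, by
one identity.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:trans} proves the
standard facts about formulas and equations that we need; they hold over all
graphs. Section~\ref{sec:core} contains the main argument,
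Section~\ref{sec:collapse} derives the collapse results, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The $\mu$-Calculus}

\paragraph{Graphs}
Fix nonempty finite sets $\mathcal P$ of propositions and $A$ of actions. A
\emph{graph} consists of a set $V$ of vertices, an edge relation $E_a$ for
each $a\in A$, a source vertex, and a labeling $V\to2^{\mathcal P}$. Paths
may use edges of any action and may repeat vertices.

\paragraph{Syntax and Semantics}
Formulas are generated by
\[
  \phi ::= X \mid p \mid \neg p \mid \phi\wedge\phi \mid \phi\vee\phi \mid
  [a]\phi \mid \langle a\rangle\phi \mid \mu X.\,\phi \mid \nu X.\,\phi\,.
\]
We write $\TT$ for $p\vee\neg p$ and $\FF$ for $p\wedge\neg p$. A
\emph{valuation} $\rho$ maps variables to subsets of $V$, and valuations are
ordered by pointwise inclusion. The set $\sem{\phi}_\rho\subseteq V$ is
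defined as usual and is monotone in $\rho$. In particular,
$\sem{\mu X.\,\phi}_\rho$ is the least $U$ with
$\sem{\phi}_{\rho[X\mapsto U]}\subseteq U$, and $\nu$ is dual. For a sentence
$\phi$ and a class $\bfU$ of graphs, $L_\bfU(\phi)$ consists of the graphs in
$\bfU$ whose source satisfies $\phi$.

\paragraph{Size}
The \emph{size} $|\phi|$ counts the distinct subformulas of $\phi$. A formula
is \emph{well-named} if no variable is both free and bound and each bound
variable $X$ is bound by a single subformula
\[
  \gamma_X=\eta_X X.\,\beta_X\,,\qquad \eta_X\in\{\mu,\nu\}\,,
\]
which may occur several times. This is the usual convention when subformulas
are counted~\cite{KMV}, and it is implicit in the translation of~\cite{GKL}
into automata with $|\phi|$ states. A formula is \emph{guarded} if it is
well-named and each occurrence of a bound variable $X$ lies under a modality
inside $\beta_X$.

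In a well-named sentence, $Y$ is \emph{outer} to $X$ if $Y$ is free in
$\gamma_X$. Then $\gamma_X$ is a proper subformula of $\gamma_Y$. We can thus
use induction on variables \emph{from the outside in}, or from the inside
out.

\subsection{Alternation and Colors}

We use Niwi\'nski's hierarchy~\cite{Niw}. The class $\Sigma_0=\Pi_0$ consists
of the fixpoint-free formulas. The class $\Sigma_{k+1}$ is the closure of
$\Sigma_k\cup\Pi_k$ under $\wedge$, $\vee$, the modalities, capture-free
substitution, and $\mu$. For $\Pi_{k+1}$, take $\nu$ in place of $\mu$. The
\emph{alternation depth} $\ad(\phi)$ is the least $k$ with
$\phi\in\Sigma_{k+1}\cap\Pi_{k+1}$, and $\phi$ is \emph{alternation-free} if
$\ad(\phi)\le1$. Alternation-free formulas include those with only one kind
of fixpoint and are closed under substituting alternation-free sentences.

A \emph{coloring} of a well-named formula assigns a positive integer $c(X)$
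to each variable. For bound $X$, we require that $c(X)$ is odd iff
$\eta_X=\mu$, and that $c(Y)\ge c(X)$ for all $Y$ free in $\gamma_X$.

\begin{lemma}
  \label{lem:color}
  Every well-named sentence obtained from $\phi$ by renaming bound variables,
  including $\phi$ itself if it is well-named, has a coloring with colors at
  most $\ad(\phi)+2$.
\end{lemma}
\begin{proof}
  Consider sequences of occurrences of fixpoint subformulas in which each
  member binds a free variable of the next. In a $\Sigma_k$ formula, their
  binders spell words in $\mu^*\nu^*\mu^*\cdots$ with $k$ factors, and dually
  for $\Pi_k$. This follows by induction along the definition, since only
  adding a binder lengthens a sequence, and it does so at the front. Renaming
  does not affect these words. Now give each variable, from the inside out,
  the least admissible color. If $c(X)=j\ge3$, then $X$ is outer to a
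  variable of color $j$ or $j-1$. By induction, a variable of color $j$ starts
  a sequence with at least $j-1$ alternating blocks. Hence
  $j-1\le\ad(\phi)+1$.
\end{proof}

\section{From the $\mu$-Calculus to Equations and Back}
\label{sec:trans}

This section contains versions of two classical tools, guarded
transformation~\cite{Wal,BFL} and Beki\'c's principle~\cite{Bek,AN}. We prove
them in the form we need in order to keep track of sizes.

\subsection{Guarded Formulas}

The first lemma is needed only for unguarded inputs.

\begin{lemma}
  \label{lem:guard}
  Every sentence $\phi$ is equivalent to a guarded sentence of size at most
  $4^{|\phi|}$ that has a coloring with colors at most $\ad(\phi)+2$.
\end{lemma}
\begin{proof}
  Rename all binders apart and apply Lemma~\ref{lem:color}. For each
  subformula $\chi$ we build an equivalent guarded and colored formula
  $\chi^*$, with no new free variables or colors, in which all binders lie
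  under modalities. The map $\chi\mapsto\chi^*$ fixes literals and variables
  and commutes with $\wedge$, $\vee$, and the modalities.

  Let $\chi=\mu X.\,\beta$. Obtain $\delta$ from $\beta^*$ by putting $\FF$
  for the occurrences of $X$ that lie under no modality, and hence under no
  binder. When $X$ denotes $U$, the formulas $\delta$ and $\beta^*$ agree at
  all vertices outside $U$. So they have the same prefixed points, and $\chi$
  is equivalent to $\mu X.\,\delta$. Unfold once:
  $\chi^*:=\delta'[\mu X.\,\delta/X]$, where $\delta'$ is a copy of $\delta$
  with fresh bound variables of the same colors. If the substitution makes
  $Z$ free in the fixpoint formula of some $Y$, then
  $c(Y)\le c(X)\le c(Z)$, so we still have a coloring. For $\nu$, use $\TT$.

  We have $|\delta|\le2|\beta^*|+3$ and
  $|\chi^*|\le2|\delta|+1\le4|\beta^*|+7$. By induction, $|\chi^*|+3\le4^t$
  if the longest branch of the syntax tree of $\chi$ has $t$ nodes. Finally,
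  $t\le|\phi|$, because the subformulas along a branch of $\phi$ are distinct.
\end{proof}

\subsection{From Formulas to Equations}

Until the end of Section~\ref{sec:core}, fix a graph and a well-named
sentence $\phi$ of size $n$ with a coloring in $\{1,\dots,d\}$. Valuations are
defined on the variables of $\phi$, and $\chi$ ranges over its subformulas.

At \emph{level} $k\in\{0,\dots,d\}$, the variables of color greater than $k$
are \emph{frozen}, that is, treated as parameters. Write $\pi\sim_k\rho$ if
$\pi$ and $\rho$ agree on them. Let $\chi^{(k)}$ be the result of replacing
in $\chi$ each maximal subformula $\gamma_Y$ with $c(Y)>k$ by $Y$. Thus
$\chi^{(d)}=\chi$, and $\chi^{(0)}$ is fixpoint-free. A valuation $\pi$ is a
\emph{$k$-solution} if
\[
  \pi(X)=\sem{\beta_X^{(0)}}_\pi\qquad\text{whenever }c(X)\le k\,.
\]
These equations do not distinguish $\mu$ from $\nu$. The solution that $\phi$
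intends is $S_k(\rho)$, the unique $\pi\sim_k\rho$ with
\begin{equation}
  \label{eq:S}
  \pi(X)=\sem{\gamma_X^{(k)}}_\pi\qquad\text{for all }X\,.
\end{equation}
For frozen $X$ this condition is trivial. For the other variables it is a
definition from the outside in, since each free variable of $\gamma_X^{(k)}$
is frozen or outer to $X$. The operator $S_k$ is monotone and depends only on
the values of the frozen variables. Note that $S_0$ is the identity.

\begin{lemma}
  \label{lem:bekic}
  \begin{enumerate}
  \item[(a)] Let $\pi=S_k(\rho)$. Then
    $\sem{\chi^{(k)}}_\pi=\sem{\chi^{(j)}}_\pi$ for all $\chi$ and $j\le k$.
    Moreover, $\pi$ is a $k$-solution, and $S_{k-1}(\pi)=\pi$ if $k\ge1$.
  \item[(b)] Let $k\ge1$ and let $\pi$ be a $k$-solution. If $k$ is odd and
    $S_{k-1}(\pi)\le\pi$, then $S_k(\pi)\le\pi$. For even $k$ the same holds
    with $\ge$.
  \end{enumerate}
\end{lemma}
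\begin{proof}
  (a) We get $\chi^{(j)}$ from $\chi^{(k)}$ by replacing certain subformulas
  $\gamma_Y^{(k)}$ with $c(Y)>j$ by $Y$. The binders above them have colors
  at most $j$, so they bind neither $Y$ nor a free variable of
  $\gamma_Y^{(k)}$. By~\eqref{eq:S}, the replacement preserves the value under
  $\pi$. Taking $\chi=\gamma_X$ and $j=k-1$ gives $S_{k-1}(\pi)=\pi$. For
  $c(X)\le k$, unfolding~\eqref{eq:S} gives
  $\pi(X)=\sem{\beta_X^{(k)}}_\pi=\sem{\beta_X^{(0)}}_\pi$.

  (b) Let $k$ be odd, the even case being dual, and put
  $\tau:=S_{k-1}(\pi)\le\pi$. We show by induction on $\chi$ that
  $\sem{\chi^{(k)}}_\sigma\subseteq\sem{\chi^{(k-1)}}_\sigma$ for all
  $\sigma\sim_{k-1}\tau$. All cases are trivial or follow from monotonicity,
  except $\chi=\gamma_X$ with $c(X)=k$. There, the induction hypothesis
  and~(a) yield
  \[
    \sem{\beta_X^{(k)}}_\tau\subseteq\sem{\beta_X^{(k-1)}}_\tau
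    =\sem{\beta_X^{(0)}}_\tau\subseteq\sem{\beta_X^{(0)}}_\pi
    =\pi(X)=\tau(X)\,.
  \]
  So $\tau(X)$ is a prefixed point and contains $\sem{\gamma_X^{(k)}}_\tau$.
  The same holds for $\sigma$, which agrees with $\tau$ on $X$ and on the free
  variables of $\gamma_X^{(k)}$. Since $\gamma_X^{(k-1)}=X$, this completes
  the induction. In particular,
  $\sem{\gamma_X^{(k)}}_\tau\subseteq\sem{\gamma_X^{(k-1)}}_\tau=\tau(X)$ for
  all $X$. From the outside in, we obtain $S_k(\pi)\le\tau\le\pi$.
\end{proof}

\subsection{From Equations to Alternation-free Formulas}

For odd $k$, the \emph{closure} $C_k(\rho)$ is the least $\pi\sim_k\rho$ with
\begin{equation}
  \label{eq:C}
  \pi(X)=\rho(X)\cup\sem{\beta_X^{(0)}}_\pi
  \qquad\text{whenever }c(X)\le k\,.
\end{equation}
For even $k\ge2$, it is the greatest such $\pi$, with $\cap$ in place of
$\cup$. By the Knaster--Tarski theorem, $C_k$ is well defined and monotone. It
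fixes every $k$-solution. Unlike $S_k$, it can be expressed without
alternation over all graphs.

\begin{lemma}
  \label{lem:define}
  Given alternation-free sentences $\theta_X$, one for each variable of
  $\phi$, there are alternation-free sentences $\theta'_X$ such that, in every
  graph, if the $\theta_X$ denote $\rho$ then the $\theta'_X$ denote
  $C_k(\rho)$. Together, the $\theta'_X$ have at most $2n^2$ subformulas
  besides those of the $\theta_X$.
\end{lemma}
\begin{proof}
  Let $k$ be odd; the even case is dual. For each $X$ with $c(X)\le k$,
  rewrite $\eta_X X.\,\beta$ in $\phi$ as $\mu X.\,(p_X\vee\beta)$ and recolor
  $X$ with $k$. Here $p_X$ is a new proposition that denotes $\rho(X)$. The
  $k$-solutions of the resulting sentence $\tilde\phi$ are the solutions
  of~\eqref{eq:C}. Its operator $\tilde S_{k-1}$ is the identity, since no
  color below $k$ remains. Lemma~\ref{lem:bekic}, applied to $\tilde\phi$,
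  thus gives $\tilde S_k(\rho)=C_k(\rho)$.

  It remains to write out~\eqref{eq:S} for $\tilde\phi$. For frozen $X$, let
  $\theta'_X:=\theta_X$. For the other $X$, from the outside in, obtain
  $\theta'_X$ from $\tilde\gamma_X^{(k)}$ by substituting $\theta_Y$ for each
  $p_Y$ and $\theta'_Y$ for each free variable $Y$. Using fresh bound
  variables each time keeps the result well-named. The formula
  $\tilde\gamma_X^{(k)}$ contains no $\nu$, so $\theta'_X$ is
  alternation-free. It has at most $2n$ subformulas other than the $p_Y$, and
  there are at most $n$ variables $X$.
\end{proof}

\section{From Nested Fixpoints to Bounded Iteration}
\label{sec:core}

We now show that, over BDAGs of bounded width, $S_k$ can be computed by a
bounded number of closures. The class is defined in~\cite{GKL} as follows.

\begin{definition}
  An acyclic graph is a \emph{BDAG of width at most $w$} if its vertices can
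  be partitioned into sets $L_0,N_0,L_1,N_1,\dots$ such that each edge lies in
  some $L_i\times L_i$, $L_i\times N_i$, or $N_i\times L_{i+1}$, no $L_i$
  contains an infinite path, and $|N_i|\le w$ for all $i$.
\end{definition}

We use just one property of these graphs. Call a graph \emph{$w$-narrow} if,
for any finitely many infinite paths, some set of at most $w$ vertices meets
each of them. An infinite path in a BDAG meets $N_i$ for all sufficiently
large $i$, so BDAGs of width at most $w$ are $w$-narrow. In this section,
$\phi$ is guarded and the graph is $w$-narrow.

\subsection{Chains of Solutions}

\begin{lemma}
  \label{lem:chain}
  If $\pi_0<\pi_1<\dots<\pi_m$ are $k$-solutions and $\pi_i\sim_k\pi_0$ for
  all $i$, then $m\le nw$.
\end{lemma}
\begin{proof}
  For $1\le i\le m$, let
  \[
    D_i:=\big\{(v,\chi)\;\big|\;
    v\in\sem{\chi^{(0)}}_{\pi_i}\setminus\sem{\chi^{(0)}}_{\pi_{i-1}}\big\}\,.
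  \]
  These sets are pairwise disjoint by monotonicity. They are nonempty because
  $\pi_i\neq\pi_{i-1}$ and $\gamma_X^{(0)}=X$. If $(v,\chi)\in D_i$, then
  $\chi$ is not a literal, and we can step to a further pair in $D_i$:
  \begin{itemize}
  \item[--] If $\chi$ is a conjunction or disjunction, step to $(v,\chi')$ for
    a suitable operand $\chi'$.
  \item[--] If $\chi$ is $[a]\chi'$ or $\langle a\rangle\chi'$, step to
    $(v',\chi')$ for a suitable $a$-successor $v'$ of $v$.
  \item[--] If $\chi$ is $X$ or $\gamma_X$, then $X$ is not frozen. Both
    valuations satisfy its equation, so step to $(v,\beta_X)$.
  \end{itemize}
  This produces an infinite sequence in $D_i$. By guardedness, the first
  variable reached from $\beta_X$ without a modal step is outer to $X$. Moving
  outwards is possible only finitely often, so the sequence has infinitely
  many modal steps. Its vertices therefore trace an infinite path.

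  Choose a set $N$ of at most $w$ vertices that meets each of these $m$ paths.
  Each of the disjoint sets $D_1,\dots,D_m$ contains one of the at most $nw$
  pairs $(v,\chi)$ with $v\in N$. Hence $m\le nw$.
\end{proof}

\subsection{Iteration through Solutions}

Plain iteration terminates on some special structures, see~\cite{LeBr}, but
it admits no uniform bound. Take
$\nu X.\,\mu Y.\,\langle a\rangle((p\wedge X)\vee Y)$ on an infinite word
with finitely many $p$'s. Each round of the iteration for $X$ discards only
one occurrence of $p$. In contrast, after a single application of $S_1$ the
value of $Y$ is finite, and $C_2$ then empties both variables at once. The
following theorem shows that closing after each step always gives a bound.

\begin{theorem}
  \label{thm:iterate}
  Let $1\le k\le d$. Obtain $\rho_0$ from $\rho$ by resetting all variables of
  color at most $k$, to $\emptyset$ if $k$ is odd and to $V$ if $k$ is even.
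  Then
  \[
    S_k(\rho)=(C_k\circ S_{k-1})^{nw+1}(\rho_0)\,.
  \]
\end{theorem}
\begin{proof}
  Let $k$ be odd; the even case is dual. Put
  $\rho_{i+1}:=C_k(S_{k-1}(\rho_i))$. Both operators are monotone and leave
  the variables of color greater than $k$ unchanged, and both fix $S_k(\rho)$
  by Lemma~\ref{lem:bekic}(a). Since $\rho_0$ is the least valuation
  $\sim_k\rho$, we get
  \[
    \rho_0\le\rho_1\le\rho_2\le\dots\le S_k(\rho)\,.
  \]

  We show by induction that each $\rho_{i+1}$ is a $k$-solution. Let
  $\tau:=S_{k-1}(\rho_i)$. By~\eqref{eq:C}, we have $\tau\le\rho_{i+1}$, and
  it suffices to show $\tau(X)\subseteq\sem{\beta_X^{(0)}}_{\rho_{i+1}}$ for
  $c(X)\le k$. If $c(X)<k$, then $\tau(X)=\sem{\beta_X^{(0)}}_\tau$ by
  Lemma~\ref{lem:bekic}(a). If $c(X)=k$, then $\tau(X)=\rho_i(X)$, which is
  empty for $i=0$ and equals $\sem{\beta_X^{(0)}}_{\rho_i}$ for $i>0$. In each
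  case the inclusion follows by monotonicity.

  By Lemma~\ref{lem:chain}, the chain $\rho_1\le\dots\le\rho_{nw+2}$ contains
  a repetition, and it is constant from there on. So the $k$-solution
  $\pi:=\rho_{nw+1}$ satisfies $S_{k-1}(\pi)\le C_k(S_{k-1}(\pi))=\pi$.
  Lemma~\ref{lem:bekic}(b) now gives $S_k(\rho)=S_k(\pi)\le\pi$.
\end{proof}

\section{Collapse Results}
\label{sec:collapse}

Combining Theorem~\ref{thm:iterate} with Lemma~\ref{lem:define} yields the
main theorem of~\cite{GKL}, for all narrow graphs. A sentence of alternation
depth $0$ has no fixpoints and needs no translation, so we exclude it from the
size bounds.

\begin{theorem}
  \label{thm:main}
  Let $w\ge2$, and let $\bfU$ be a class of $w$-narrow graphs, for instance
  any class of BDAGs of width at most $w$. Each sentence $\phi$ with
  $\ad(\phi)\ge1$ has an alternation-free counterpart $\psi$ with
  $L_\bfU(\psi)=L_\bfU(\phi)$ and
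  $|\psi|\le w^{O(|\phi|\cdot\ad(\phi))}$. For guarded $\phi$, one can achieve
  \[
    |\psi|\in O\big(|\phi|^2\,(|\phi|\cdot w+2)^{\ad(\phi)+2}\big)
    \subseteq(|\phi|\cdot w)^{O(\ad(\phi))}\,.
  \]
\end{theorem}
\begin{proof}
  First let $\phi$ be guarded, of size $n$, and with colors at most $d$.
  Expand Theorem~\ref{thm:iterate} recursively, down to the identity $S_0$.
  This writes $S_d$ as a sequence of resets and closures that is the same for
  all graphs in $\bfU$. The number $T_k$ of closures needed for $S_k$
  satisfies $T_0=0$ and $T_k=(nw+1)(T_{k-1}+1)$, so $T_d<(nw+2)^d$.

  Carry out this sequence on sentences, starting with $\theta_X:=\FF$ for all
  $X$. A reset replaces some of the $\theta_X$ by $\FF$ or $\TT$, and a closure
  is an application of Lemma~\ref{lem:define}. We end with alternation-free
  sentences $\theta_X$ that, in each graph of $\bfU$, denote the constant
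  value $\pi$ of $S_d$. By Lemma~\ref{lem:bekic}(a),
  $\sem{\phi}_\pi=\sem{\phi^{(d)}}_\pi=\sem{\phi^{(0)}}_\pi$. So let $\psi$ be
  $\phi^{(0)}$ with each $X$ replaced by $\theta_X$. Then $\psi$ is
  alternation-free, equivalent to $\phi$ over $\bfU$, and
  \[
    |\psi|\le2n^2(nw+2)^d+n+4\,.
  \]
  For guarded $\phi$, take $n=|\phi|$ and $d=\ad(\phi)+2$, by
  Lemma~\ref{lem:color}. For arbitrary $\phi$, Lemma~\ref{lem:guard} lets us
  take $n\le4^{|\phi|}\le w^{2|\phi|}$ and the same $d$.
\end{proof}

The applications in~\cite{GKL} follow by checking narrowness, with no need to
convert the structures into BDAGs.

\paragraph{Infinite Nested Words}
An infinite nested word~\cite{AM} has the vertices $0,1,2,\dots$, an edge from
each position to the next, and non-crossing jump edges from calls to their
matching returns. If a position lies strictly inside a jump, then the end of
the outermost such jump lies strictly inside none. So infinitely many
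positions are never jumped over, and an infinite path visits all of them that
come after its start. Infinite nested words, and infinite words in particular,
are therefore $1$-narrow.

\paragraph{Graphs with Bounded Feedback Sets}
A \emph{feedback vertex set} of a finite graph is a set of vertices that meets
every cycle. It then meets every infinite path, so a finite graph with such a
set of size at most $k$ is $k$-narrow. A set of $k$ edges that meets every
cycle gives such a vertex set by choosing one endpoint of each edge.

\begin{corollary}
  Every sentence has an alternation-free equivalent over infinite nested
  words. For each $k$, it also has one over the finite graphs that have a
  feedback vertex set or a feedback edge set of size at most $k$.
\end{corollary}

\section{Conclusion and Future Work}
\label{sec:concl}

We have derived the collapse of the alternation hierarchy over BDAGs of
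bounded width from the identity in Theorem~\ref{thm:iterate}. The shape of the
graph matters only in Lemma~\ref{lem:chain}. Consequently, the hierarchy
collapses over any class on which the chains of solutions of each guarded
formula have bounded length. It would be interesting to know which other
natural classes have this property.

Our formulas are exponential in the alternation depth, as are those
of~\cite{GKL}. For automata on words, quasi-polynomial bounds are
known~\cite{LB,DJL}. We leave open whether the iteration in
Theorem~\ref{thm:iterate} can be reorganized to give such bounds for guarded
formulas over all narrow graphs.

\end{document}
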